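\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[hdivide={2.5cm,,2.5cm}, vdivide={3.5cm,,2.8cm}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{knownlem}{Lemma}
\renewcommand{\theknownlem}{\Alph{knownlem}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\overline{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\de}{\partial}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Quasiconformal extensions by a flow on the sphere]
{Quasiconformal extensions of Loewner chains:\\ a flow on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C62; Secondary 30C35, 30C55}
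\keywords{Loewner chain; evolution family; quasiconformal extension; discontinuous vector field}

\begin{document}

\begin{abstract}
Hotta carried the quasiconformal extension criteria of Becker and Betker over to generalized Loewner chains, which solve
$$
\frac{\de f_t(z)}{\de t}=(z-\tau(t))(1-\ol{\tau(t)}z)\,p(z,t)\,f_t'(z)
$$
with a Herglotz function $p$ and an arbitrary measurable $\tau:[0,\infty)\to\ol\D$. We give a short elementary proof of both of his theorems. Two Loewner vector fields, one inside the unit circle and one outside, are joined into a single flow on the Riemann sphere. For regular data a trajectory crosses the circle at most once, and the dilatation of the flow is that of one real-linear map at the crossing. The proof needs no case distinction on $\tau$, no convergence theorem for Loewner chains and no holomorphic motions. It also removes a boundedness assumption on $p$.
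\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Loewner Theory}

The classical theory of Loewner, Kufarev and Pommerenke describes an expanding family of conformal images of the unit disk $\D$ by the radial equation $\de_tf_t(z)=zp(z,t)f_t'(z)$; see \cite[Chapter 6]{Pom}. Bracci, Contreras, D\'{\i}az-Madrigal and Gumenyuk \cite{BCD,CDG10} replaced the origin in this equation by a point moving in the closed disk.

In their theory a \textit{Loewner chain} is a family $(f_t)_{t\ge0}$ of univalent functions $\D\to\C$ whose images increase with $t$, and which is locally absolutely continuous in $t$, uniformly on compact subsets of $\D$. A \textit{Herglotz function} is a function $p(z,t)$ on $\D\times[0,\infty)$ that is holomorphic in $z$, locally integrable in $t$, and has $\Re p\ge0$. Given a measurable $\tau:[0,\infty)\to\ol\D$, write
$$
G_p(z,t):=(\tau(t)-z)(1-\ol{\tau(t)}z)\,p(z,t).
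$$
Every Loewner chain satisfies $\de_tf_t=-G_pf_t'$ for some such pair $(p,\tau)$, its \textit{Berkson--Porta data}. The maps $\varphi_{s,t}:=f_t^{-1}\circ f_s$, $s\le t$, form its \textit{evolution family}. With the opposite sign, a pair $(q,\tau)$ determines a unique \textit{decreasing Loewner chain} $(g_t)$ by $\de_tg_t=G_qg_t'$ and $g_0(z)=z$; see \cite{CDG14}.

\subsection{Quasiconformal extension}

Let $k\in[0,1)$. A sense-preserving homeomorphism $F$ between domains of the sphere $\CC$ is \textit{$k$-quasiconformal} if, in local coordinates, $F\in W^{1,2}_{\rm loc}$ and $|\de_{\bar z}F|\le k|\de_zF|$ almost everywhere.

Becker \cite{Bec} proved that the members of a radial chain have $k$-quasiconformal extensions if $|p-1|\le k|p+1|$. Betker \cite{Bet} replaced the constant $1$ by a second Herglotz function $q$, and built the extension from an increasing and a decreasing chain. Gumenyuk and Hotta \cite{GH} treated the chordal case $\tau\equiv1$ of Becker's theorem. Hotta \cite{Hot} then obtained both criteria for all measurable $\tau$. His proof deals in turn with a constant $\tau$ in the disk, a constant $\tau$ on the circle, and step functions. It then passes to the limit by convergence theorems for evolution families and for Loewner chains.

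Gumenyuk and Prause \cite{GP} found a shorter proof of the Becker-type criterion. They place $\varphi_{s,t}$ in a holomorphic motion and obtain the extension from S{\l}odkowski's theorem \cite{Slo}; a separate theorem identifies the range of the chain. Their argument covers those $q$ that do not depend on $z$, and it gives no formula for the extension. For general $q$ we know of no proof other than Hotta's.

\subsection{Main results}

Our purpose is to prove both criteria by one direct construction. Put $\T:=\de\D$, $\D^*:=\CC\setminus\ol\D$, $J(z):=1/\bar z$ and
$$
\Omega:=\bigcup_{t\ge0}f_t(\D),\qquad
\Lambda:=\bigcap_{t\ge0}\ol{g_t(\D)},\qquad
\Delta:=J(\CC\setminus\Lambda).
$$
Continuity and uniform convergence of maps into $\CC$ refer to the spherical metric.

\begin{thm}[{cf.\ \cite[Theorem 1.1]{Hot}}]\label{main}
Let $(f_t)$ be a Loewner chain with data $(p,\tau)$, and $(g_t)$ the decreasing Loewner chain with data $(q,\tau)$. Assume that, for some $k\in[0,1)$,
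\begin{equation}\label{cond}
|p(z,t)-\ol{q(z,t)}|\le k\,|p(z,t)+q(z,t)|\qquad(z\in\D,\ \text{a.e. }t\ge0).
\end{equation}
\begin{enumerate}
\item[(i)] Each $g_t$ has a $k$-quasiconformal extension to $\CC$. Each $f_t$ extends continuously to $\D\cup E_t$, where $E_t:=\{\zeta\in\T:g_t(\zeta)\notin\Lambda\}$.
\item[(ii)] The rules
\begin{equation}\label{Phi}
\Phi(z)=f_0(z)\quad(z\in\D),\qquad
\Phi\bigl(1/\ol{g_t(\zeta)}\bigr)=f_t(\zeta)\quad(t\ge0,\ \zeta\in E_t)
\end{equation}
define a map on the whole of $\Delta$, and it is a $k$-quasiconformal homeomorphism onto $\Omega$.
\item[(iii)] If $\Omega$ is the plane or a disk, then each $f_t$ has a $k$-quasiconformal extension to $\CC$, and in particular a continuous extension to $\ol\D$.
\end{enumerate}
\end{thm}

\begin{rem}
The condition $\zeta\in E_t$ says exactly that $1/\ol{g_t(\zeta)}$ belongs to $\Delta$. Part (iii) covers the range-normalized chains, which are the ones treated in the proof in \cite{Hot}. For other chains, continuity of $f_t$ on all of $\ol\D$ is also asserted there, but it can fail (Example \ref{spiral}). The statement in \cite{Hot} further assumes that $p$ stays in a compact subset of the right half-plane, which we do not need, and it involves a terminal time $T$, which we recover in Section \ref{terminal}.
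\end{rem}

The choice $q\equiv1$ leads to the Becker-type criterion.

\begin{thm}[{\cite[Theorem 1.3]{Hot}, \cite[Theorem 1]{GP}}]\label{becker}
Let $k\in[0,1)$, and let $(f_t)$ be a Loewner chain whose data satisfy $|p-1|\le k|p+1|$ on $\D$ for almost all $t\ge0$. Then $\Omega=\C$, and all the maps $f_t$ and $\varphi_{s,t}$ have $k$-quasiconformal extensions to $\CC$.
\end{thm}

Both theorems come from the next one: the evolution family can be extended to the sphere without losing its composition law.

\begin{thm}\label{flow}
Under the assumptions of Theorem \ref{main} there are $k$-quasiconformal automorphisms $W_{s,t}$ of $\CC$ such that, for $0\le s\le u\le t$,
\begin{equation}\label{flowprop}
W_{s,t}=W_{u,t}\circ W_{s,u},\qquad
W_{s,t}|_{\D}=\varphi_{s,t},\qquad
(J\circ W_{0,t}^{-1}\circ J)|_{\D}=g_t.
\end{equation}
\end{thm}

The map $\Phi$ will be $f_t\circ W_{0,t}$, for any $t$ for which this makes sense. Its injectivity, which takes up much of the proof in \cite{Hot}, thus goes back to uniqueness for ordinary differential equations. Only solutions on bounded time intervals have to be approximated, never the chain $(f_t)$. From quasiconformal theory we use just compactness and the removability of points and analytic curves.

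Several ingredients are borrowed. The dilation $z\mapsto rz$, the computation of the dilatation in time and angle, and the normal family argument belong to the method of Becker and Betker. Approximating $\tau$, and using that $(\zeta-\tau)(1-\bar\tau\zeta)/\zeta$ is real on $\T$, are ideas of \cite{Hot}. Extending the evolution family first and the chain afterwards is the order followed in \cite{GP}. The linear map at a crossing is what the theory of discontinuous differential equations calls the saltation matrix; for that theory see \cite{Fil}. What we add is the flow on the sphere, together with a regularization that makes every crossing transversal.

Section \ref{S2} lists the standard facts that we quote. Theorems \ref{flow} and \ref{main} are proved in Section \ref{S3}. Section \ref{S4} contains the proof of Theorem \ref{becker} and the comparison with the statement in \cite{Hot}.

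\section{Preliminaries}\label{S2}

\subsection{Evolution families and decreasing Loewner chains}

We use the description of $\varphi_{s,t}$ and $g_t$ by characteristics \cite{BCD,CDG10,CDG14}. For any data, any $z\in\D$ and $0\le s\le t$, the two initial value problems below have unique absolutely continuous solutions with values in $\D$, and
\begin{align}
\varphi_{s,t}(z)&=w(t),&&\text{where }\ \dot w(u)=G_p(w(u),u)\ \text{ a.e.\ on }[s,t],\quad w(s)=z,\label{odep}\\
g_t(z)&=w(0),&&\text{where }\ \dot w(u)=-G_q(w(u),u)\ \text{ a.e.\ on }[0,t],\quad w(t)=z.\label{odeq}
\end{align}
These maps are univalent in $z$ and continuous in $t$. By the Schwarz lemma every Herglotz function satisfies
\begin{equation}\label{growth}
|p(z,t)|\le\frac{1+|z|}{1-|z|}\,|p(0,t)|.
\end{equation}
Hence on a compact subset of $\D$ the functions $p$, $G_p$ and $\de_zG_p$ are bounded by a locally integrable function of $t$.

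\subsection{Quasiconformal mappings}

Let $\mathcal Q_k$ be the set of $k$-quasiconformal automorphisms of $\CC$, with the metric of uniform convergence.

\begin{knownlem}[{\cite[Chapter I, \S8]{LV}}]\label{remov}
A homeomorphism of $\CC$ that is $k$-quasiconformal off finitely many disjoint analytic Jordan curves belongs to $\mathcal Q_k$. A $k$-quasiconformal map of a once-punctured sphere into $\CC$ extends to an element of $\mathcal Q_k$.
\end{knownlem}

\begin{knownlem}[{\cite[Chapter II, \S5]{LV}}]\label{compact}
If a sequence in $\mathcal Q_k$ converges pointwise on $\D$ to an injective map, then it has a subsequence that converges in $\mathcal Q_k$.
\end{knownlem}

\section{The general extension criterion}\label{S3}

\subsection{An approximation lemma}

Call $(p,q,\tau)$ \textit{regular} if $\tau$ is continuous with $|\tau|<1$ and if, for some $R>1$, the functions $p$ and $q$ are continuous on $\{|z|<R\}\times[0,\infty)$, are holomorphic in $z$, have positive real parts, and satisfy the inequality in \eqref{cond} there.

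\begin{lem}\label{approx}
If $(p,q,\tau)$ satisfies \eqref{cond}, then there are regular triples $(p_n,q_n,\tau_n)$, with the same $k$, for which $\varphi^n_{s,t}\to\varphi_{s,t}$ and $g^n_t\to g_t$ pointwise on $\D$ whenever $0\le s\le t$.
\end{lem}

\begin{proof}
Let $r_n:=n/(n+1)$ and
$$
\tau_n(t):=r_n\,n\int_t^{t+1/n}\tau(u)\,du,\qquad
p_n(z,t):=\frac1n+n\int_t^{t+1/n}p(r_nz,u)\,du,
$$
and define $q_n$ from $q$ in the same way. Since $|p+q|^2-|p-\bar q|^2=4\Re p\,\Re q$, inequality \eqref{cond} can be written as
$$
\sqrt{1-k^2}\,|p-\bar q|\le2k\sqrt{\Re p\,\Re q}.
$$
On $\{\Re p\ge0,\ \Re q\ge0\}$ the left side is convex and the right side is concave. The inequality therefore defines a closed convex cone in $\C^2$, and this cone contains $(1,1)$. It follows that $(p_n,q_n,\tau_n)$ is regular, with $R=1/r_n$.

Fix $z\in\D$ and $s\le t$, let $w$ solve \eqref{odep}, and choose $\rho$ with $\max_{[s,t]}|w|<\rho<1$. Put
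$$
\|h\|:=\int_s^t\max_{|\xi|\le\rho}|h(\xi,u)|\,du.
$$
Then $\|p_n-p\|\to0$. Indeed, the error caused by the factor $r_n$ tends to $0$ by \eqref{growth} and dominated convergence, and the averages of a vector-valued $L^1$ function converge to it in $L^1$. Let $G^n$ be the vector field of $(p_n,\tau_n)$. We have $|G^n-G_p|\le4|p_n-p|+4|\tau_n-\tau||p|$, and $\tau_n\to\tau$ almost everywhere, so $\|G^n-G_p\|\to0$.

Let $w_n(u):=\varphi^n_{s,u}(z)$. As long as $w_n$ has not left the disk $\{|\xi|\le\rho\}$, Gronwall's inequality gives
$$
|w_n(u)-w(u)|\le\|G^n-G_p\|\,\exp\|\de_zG_p\|.
$$
For large $n$ this prevents $w_n$ from reaching the boundary of that disk during $[s,t]$. Hence $w_n(t)\to w(t)$. The same argument, run backward in time, applies to \eqref{odeq}.
\end{proof}

\subsection{The case when the data are regular}

\begin{lem}\label{regular}
Theorem \ref{flow} holds for regular triples.
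\end{lem}

\begin{proof}
\textbf{(a) The flow.} Consider the vector fields
$$
X(z,t):=G_p(z,t),\qquad
Y(z,t):=z^2\,\ol{G_q(1/\bar z,t)}=(\tau(t)-z)(1-\ol{\tau(t)}z)\,\ol{q(1/\bar z,t)}.
$$
The reflection $J$ carries solutions of $\dot w=-G_q$ to solutions of $\dot w=Y$. So $X$ is a holomorphic vector field near $\ol\D$, and $Y$ is one near $\ol{\D^*}$, the point $\infty$ included. For $\zeta\in\T$,
\begin{equation}\label{circle}
X(\zeta,t)=-\lambda\zeta\,p(\zeta,t),\qquad
Y(\zeta,t)=-\lambda\zeta\,\ol{q(\zeta,t)},\qquad
\lambda:=|\zeta-\tau(t)|^2>0.
\end{equation}
Thus both fields point strictly into $\D$. An $X$-solution through a point of $\ol\D$ therefore exists and lies in $\D$ at all later times. Likewise a $Y$-solution through a point of $\ol{\D^*}$ exists and lies in $\D^*$ at all earlier times.

By a \textit{trajectory} we mean a curve $[0,\infty)\to\CC$ of one of three kinds: an $X$-solution in $\D$; a $Y$-solution in $\D^*$; or a curve that is on $\T$ at some time, follows $Y$ before that time and follows $X$ after it. A trajectory meets $\T$ at most once. Exactly one trajectory passes through a given point at a given time. For a point of $\T$ this is clear; for any other point, follow the field of its side in both time directions, and change fields if $\T$ is reached.

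Let $W_{s,t}$ send the position of each trajectory at time $s$ to its position at time $t$. These maps are bijections of $\CC$, and they satisfy \eqref{flowprop} by \eqref{odep} and \eqref{odeq}.

\smallskip\noindent
\textbf{(b) Continuity.} Fix $s<t$ and write $W=W_{s,t}$. For $u\in[s,t]$, let $A(u,z)$ be the value at time $t$ of the $X$-solution that is at $z$ at time $u$. Let $B(u,z)$ be the value at time $s$ of the $Y$-solution that is at $z$ at time $u$. These maps are defined for $z$ near $\ol\D$ and near $\ol{\D^*}$, respectively. The fields are continuous in time and holomorphic in $z$, so $A$ and $B$ are $C^1$ in $(u,z)$ and conformal in $z$.

On the cylinder $Z:=[s,t]\times\T$ the map $B$ is injective, because a trajectory meets $\T$ at most once. By construction
$$
W=A(s,\cdot)\ \text{ on }\ol\D,\qquad
W=A\circ(B|_Z)^{-1}\ \text{ on }B(Z),\qquad
W=B(t,\cdot)^{-1}\ \text{ on }B(t,\ol{\D^*}).
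$$
These three compact sets cover $\CC$, and $W$ is continuous on each. Hence $W$ is a homeomorphism. It is conformal on $\D$ and on $B(t,\D^*)$.

\smallskip\noindent
\textbf{(c) Dilatation.} The map $A$ is constant along $X$-solutions, so $dA=\de_zA\,(dz-X\,du)$. Similarly $dB=\de_zB\,(dz-Y\,du)$, where we replace $B$ by $1/B$ near a point at which $B=\infty$. On $Z$, with $\zeta=e^{i\theta}$, formula \eqref{circle} gives
$$
dA=\zeta\,\de_zA\,(i\,d\theta+\lambda p\,du),\qquad
dB=\zeta\,\de_zB\,(i\,d\theta+\lambda\bar q\,du).
$$
Both differentials are invertible, since $\Re p>0$ and $\Re q>0$. So $W$ is a $C^1$ diffeomorphism on $B((s,t)\times\T)$. Up to multiplication by nonzero complex numbers before and after, its differential is the real-linear map with $i\mapsto i$ and $\bar q\mapsto p$, that is,
$$
v\longmapsto\frac{(p+q)\,v+(p-\bar q)\,\bar v}{2\Re q}.
$$
Therefore $|\de_{\bar z}W/\de_zW|=|p-\bar q|/|p+q|\le k$ there. We have shown that $W$ is $k$-quasiconformal off the two disjoint analytic curves $\T$ and $B(t,\T)$. By Lemma \ref{remov}, $W\in\mathcal Q_k$.
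\end{proof}

\subsection{The case when the data are measurable}

\begin{proof}[\textbf{Proof of Theorem \ref{flow}}]
Let $W^n_{s,t}$ be the maps that Lemma \ref{regular} gives for the triples of Lemma \ref{approx}. For fixed $s\le t$ they converge on $\D$ to the univalent map $\varphi_{s,t}$. By Lemma \ref{compact} they lie in a compact subset of $\mathcal Q_k$. By Tychonoff's theorem there is one subnet along which $W^n_{s,t}$ has a limit $W_{s,t}\in\mathcal Q_k$ for every pair $s\le t$. Composition and inversion of homeomorphisms of $\CC$ are continuous under uniform convergence, so \eqref{flowprop} passes to the limit.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Proof of (i) and (ii): Put $V_t:=W_{0,t}^{-1}$. By \eqref{flowprop}, the map $J\circ V_t\circ J\in\mathcal Q_k$ extends $g_t$. Hence $V_t(\zeta)=1/\ol{g_t(\zeta)}$ on $\T$, and the domains
$$
\Delta_t:=V_t(\D)=J\bigl(\CC\setminus\ol{g_t(\D)}\bigr)
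$$
increase to $\Delta$. The map $f_t\circ W_{0,t}$ is a $k$-quasiconformal homeomorphism of $\Delta_t$ onto $f_t(\D)$. For $s\le t$ we have
$$
f_t\circ W_{0,t}=f_t\circ\varphi_{s,t}\circ W_{0,s}=f_s\circ W_{0,s}\qquad\text{on }\Delta_s.
$$
So these maps are restrictions of one $k$-quasiconformal homeomorphism $\Phi$ of $\Delta$ onto $\Omega$, and
\begin{equation}\label{conj}
f_t=\Phi\circ V_t\qquad\text{on }\D.
\end{equation}
The right side is continuous on the open set $V_t^{-1}(\Delta)$, whose intersection with $\ol\D$ is $\D\cup E_t$. This proves (i) and shows that $\Phi$ obeys \eqref{Phi}.

It remains to see that \eqref{Phi} reaches every $z\in\Delta\setminus\D$. The point $w=J(z)$ lies in $\ol\D\setminus\ol{g_b(\D)}$ for some $b$. If $t_n\to t$, then $g_{t_n}\to g_t$ pointwise on $\D$, and hence uniformly on $\ol\D$, by Lemma \ref{compact} applied to subsequences of the extensions. So the curves $g_t|_\T$, $0\le t\le b$, form a homotopy. If none of them passed through $w$, they would all have the same winding number about $w$. But that number is $1$ for $t=0$ and $0$ for $t=b$. Thus $w=g_t(\zeta)$ for some $t$ and some $\zeta\in\T$, and $\zeta\in E_t$ because $w\notin\Lambda$.

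Proof of (iii): If $\Omega=\C$, then $\Phi^{-1}$, and with it $\Phi$, extends to an element of $\mathcal Q_k$ by Lemma \ref{remov}. Choose M\"obius maps as follows. In this case let $m_n$ be affine; if $\Omega$ is a disk, assume $\Omega=\D$ and let $m_n$ be an automorphism of $\D$. In both cases we may assume $f_0(0)=0$, and we require that
$$
h_n:=m_n\circ f_n^{-1}:f_n(\D)\to\C\qquad(n=1,2,\dots)
$$
fix $0$, with $h_n'(0)=1$ in the first case and $h_n'(0)>0$ in the second. The domains $f_n(\D)$ increase to $\Omega$, and $h_n$ tends to the identity locally uniformly there. For the disk this is Carath\'eodory's kernel theorem \cite[Theorem 1.8]{Pom}. For the plane, $(h_n)$ is normal by Koebe's growth theorem, and every limit is a normalized univalent entire function, hence the identity. Now for $n\ge t$ the maps $m_n\circ W_{t,n}\in\mathcal Q_k$ equal $h_n\circ f_t$ on $\D$, so they converge to $f_t$ there. By Lemma \ref{compact} a subsequence converges to an element of $\mathcal Q_k$, which extends $f_t$.
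\end{proof}

\section{Proof of Theorem \ref{becker} and further remarks}\label{S4}

\subsection{The Loewner range}

For $q\equiv1$ the sets $g_t(\D)$ are nested round disks, and we need to know that they shrink to a point. This is stated in \cite[Lemma 4.3]{Hot}; see also \cite[Section 6]{GP}. We prove it with a rate, by a computation modelled on Weyl's nested disks for canonical systems (cf.\ \cite{Rom}).

\begin{lem}\label{disks}
If $q\equiv1$, then for every measurable $\tau$ the set $g_t(\D)$ is a disk of radius at most $1/(1+t)$.
\end{lem}

\begin{proof}
Put $c:=(1+|\tau|^2)/2\le1$, so that $G_q=\tau-2cz+\bar\tau z^2$. Solve the linear system
$$
\dot M=M\begin{pmatrix}-c&\tau\\-\bar\tau&c\end{pmatrix},\qquad M(0)=I,\qquad
M=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}.
$$
Then $\det M=1$, and the M\"obius maps $m_t(z):=(\alpha z+\beta)/(\gamma z+\delta)$ satisfy $\de_tm_t=G_qm_t'$. They are thus constant along the solutions in \eqref{odeq}, and so $m_t=g_t$. Let $S:=|\delta|^2+|\gamma|^2$ and $N:=|\delta|^2-|\gamma|^2$. From $\dot\gamma=-c\gamma-\bar\tau\delta$ and $\dot\delta=\tau\gamma+c\delta$ we get
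$$
\dot S=2cN,\qquad \dot N=|\delta+\tau\gamma|^2+|\bar\gamma+\tau\bar\delta|^2,\qquad S(0)=N(0)=1.
$$
In particular $N\ge1$, and $g_t(\D)$ is a disk of radius $1/N$. Since $N=\bar\delta(\delta+\tau\gamma)-\gamma(\bar\gamma+\tau\bar\delta)$, the Cauchy--Schwarz inequality gives $N^2\le S\dot N$. Hence
$$
\frac{d}{dt}\,\frac S{N^2}=\frac{2(cN^2-S\dot N)}{N^3}\le0.
$$
So $S\le N^2\le S\dot N$ almost everywhere. This gives $\dot N\ge1$ and $N\ge1+t$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{becker}}]
Condition \eqref{cond} holds with $q\equiv1$. By Lemma \ref{disks}, $\Lambda$ is a single point, so $\Delta$ is a once-punctured sphere. By Lemma \ref{remov}, $\Phi$ extends to an automorphism of $\CC$. Thus $\Omega\subset\C$ omits exactly one point of $\CC$, which means that $\Omega=\C$. Theorem \ref{main}\,(iii) now extends $f_t$, and $W_{s,t}$ extends $\varphi_{s,t}$.
\end{proof}

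\subsection{The terminal time and boundary continuity}\label{terminal}

In \cite[Theorem 1.1]{Hot} the function $p$ is purely imaginary after a time $T\in(0,\infty]$, and \eqref{cond} and \eqref{Phi} are written for $t<T$ only. For $T=\infty$ this is our setting.

Let $T<\infty$. Then $q$ too has to be understood as purely imaginary after $T$. Otherwise the domains $g_t(\D)$ go on shrinking, and $\Delta$ acquires points that the formula with $t<T$ does not reach. For a purely imaginary $q$, the equation in \eqref{odeq} is solvable in both time directions, so $g_t(\D)=g_T(\D)$ for $t\ge T$. We may therefore put $q:=-p$ after $T$ without changing $\Lambda$ or the maps $g_t$, $t\le T$. Both sides of \eqref{cond} then vanish for almost all $t>T$, and Theorem \ref{main} applies. For $t\ge T$ the set $E_t$ is empty, so \eqref{Phi} involves only $t<T$, as in \cite{Hot}.

Finally, some restriction on $\Omega$ is needed for $f_t$ to be continuous on all of $\ol\D$, even under the hypotheses of \cite{Hot}.

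\begin{example}\label{spiral}
The set $U:=\{x+iy:y>1,\ 1/(y+1)<x<1/y\}$ is a Jordan domain in $\CC$. Its vertical sections have length at most $1$, so the exponential function is injective on $U$. Let $H$ map the right half-plane conformally onto $U$, with $H(\infty)=\infty$, and put
$$
f_t(z):=\exp H\Bigl(\frac{1+z}{1-z}+2\max\{1-t,0\}\Bigr).
$$
This is a Loewner chain with $\tau\equiv1$, with $p=1$ for $t<1$ and with $p=0$ for $t>1$. The hypotheses of \cite[Theorem 1.1]{Hot} hold with $q=p$, $k=0$ and $T=1$. As $z\to1$ along the radius, $\Re H\to0$ and $\Im H\to\infty$. So $f_t(z)$ spirals onto the unit circle and has no limit. Here $g_t(1)=1\in\Lambda$, so the boundary point $1$ plays no part in the definition of $\Phi$.
\end{example}

\end{document}
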